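\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ka}{\kappa}
\newcommand{\ha}{\mathfrak{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\del}{\partial}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RS}[1]{\|\cdot\|^{RS}_{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\FP}{FP}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{An anomaly formula for analytic torsion on manifolds with edges}
\author{Claude}
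\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact odd-dimensional space with a simple edge $B$ of dimension $b$. We determine how its
Ray--Singer metric depends on the edge metric, with no evenness, isospectrality or Witt hypothesis. The
second fundamental form of the edge contributes an integral over $B$, which we compute. It follows that the
order $O(x^{b+1})$ in the invariance theorem of Mazzeo and Vertman can be replaced by $o(x)$, and by weaker
conditions on the components which are not tangent to $B$. All of these conditions are optimal. We use
absolute or relative ideal boundary conditions. They give the Friedrichs extension when the Gau\ss--Bonnet
operator is essentially self-adjoint, and we show that otherwise the Friedrichs torsion need not be invariant
even under compactly supported deformations. The proofs rest on a parabolic rescaling of the metric along the edge.
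\end{abstract}

\maketitle

\section{Introduction}

On a closed manifold of odd dimension the Ray--Singer metric \cite{RS} does not depend on the Riemannian
metric, and Cheeger \cite{Ch1} and M\"uller \cite{Mu} identified it with the Reidemeister metric. Where this
independence fails, one asks for an anomaly formula. Bismut and Zhang \cite{BZ} found one for arbitrary flat
bundles. Br\"uning and Ma \cite{BM} found one for manifolds with boundary, where a polynomial in the second
fundamental form appears. The subject of this paper is the corresponding formula for an edge singularity.

A \emph{simple edge space} is the interior $M$ of a compact $m$-manifold whose boundary $Y$ is the total space
of a fibration $\phi:Y\to B$. The base $B$ has dimension $b$ and the fibre $F$ has dimension $f=m-b-1$. We fix a
collar $[0,1)_x\times Y$ and use local coordinates $y$ on $B$ and $z$ on $F$. The model metric is
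$g_0=dx^2+x^2\ka+\phi^*\ha$, where $\ha$ is a metric on $B$ and the tensor $\ka$ restricts to a metric $\ka_y$ on each
fibre $F_y$.

Mazzeo and Vertman \cite{MV} study the Friedrichs extension of the Hodge Laplacian for metrics asymptotic to a
submersion metric $g_0$ with isospectral fibres. Their main theorem states that for $m$ odd the Ray--Singer
metric is well defined and is unchanged by deformations of size $O(x^{b+1})$. If $b$ is odd as well, it states
invariance among metrics which are even in $x$. This leaves open what the first $b$ Taylor coefficients of a
general metric contribute. We show that only one block of the first coefficient matters, and we compute its
contribution.

We first describe the metrics. Split a symmetric $2$-tensor $h$ into blocks, using the vertical coframe
$dx,\,x\,dz$ and the horizontal coframe $dy$. Call $h$ \emph{negligible} if
\begin{equation}\label{negl}
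h_{VV}=o(1),\qquad h_{VH}=o(x^{1/2}),\qquad h_{HH}=o(x)\qquad (x\to0),
\end{equation}
and the same bounds hold for all derivatives with respect to $x\del_x,\del_y,\del_z$. Let $E$ be a flat complex
vector bundle, identified on the collar with the pullback of $E|_Y$. A pair $\g=(g,g^E)$ of metrics on $M$ and
$E$ is \emph{tame} if near $Y$
\begin{equation}\label{tame}
g=dx^2+x^2\ka+\phi^*\ha+2xS+h,\qquad g^E=g_0^E+o(1).
\end{equation}
Here $h$ is negligible, $S\in C^\infty(Y;\phi^*\mathrm{Sym}^2T^*B)$, $g^E_0$ is a metric on $E|_Y$, and the last $o(1)$
also holds with all derivatives. The tensor $S(y,z)$ is the second fundamental form of the edge in the
direction $z$. Every smooth asymptotically admissible metric in the sense of \cite{MV} is tame. The even ones and
the strongly asymptotically admissible ones have $S=0$. We assume throughout that
\begin{equation}\label{parity}
\text{$m$ is odd,\quad or\quad $g^E$ is parallel and is kept fixed.}
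\end{equation}

Let $d$ be the maximal or the minimal extension of the exterior derivative in $L^2$; the choice is fixed once
and for all. Put $D=d+d^*$ and $\Delta=D^2$. With $\zeta_k$ the zeta function of $\Delta$ on $k$-forms, set
\[
\zeta_{\AT}=\frac12\sum_k(-1)^kk\,\zeta_k,\qquad \log T=\zeta_{\AT}'(0),\qquad \RS{\g}=T^{-1}\|\cdot\|_{L^2}.
\]
The last is a norm on the line $\bigotimes_k(\det H^k)^{(-1)^k}$, where $H^*$ is the cohomology of $d$. This is the
convention of \cite{BZ}, dual to that of \cite[\S5]{MV}. If $\g$ is smooth up to $Y$, we show that $\zeta_{\AT}$ is holomorphic
at $0$. For general tame $\g$ we show that it is meromorphic in $\operatorname{Re}s>0$ and has a limit and a right derivative
as $s\downarrow0$, and $\zeta_{\AT}'(0)$ means that derivative.

Two objects enter the anomaly formula. The first is a density on $B$. Let $C_y$ be the infinite cone
$((0,\infty)\times F_y,\,dx^2+x^2\ka_y)$, and let $\Delta[\varphi]$ be its Laplacian for the bundle metric $e^{\varphi}g_0^E$. Fix a smooth
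$\chi:\R\to[0,1]$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $k\geq1$, $k\equiv b \bmod 2$, and $s_i\in C^\infty(F_y)$ put
\begin{equation}\label{ck}
c_k(s_1,\dots,s_k)=\FP_{L\to\infty}\ \del_{\theta_2}\cdots\del_{\theta_k}\Big|_{\theta=0}
\Str\Big(\chi(x/L)\,xs_1\,e^{-\Delta[x(\theta_2s_2+\dots+\theta_ks_k)]}\Big).
\end{equation}
The expression following $\FP$ is a polynomial in $L$ plus $o(1)$, and $\FP$ is its constant term (see \S\ref{sec:asym}).
It depends only on the link $(F_y,\ka_y,E,g_0^E)$.

We multiply symmetric tensors in the commutative algebra $\bigoplus_j\Lambda^jT_y^*B\otimes\Lambda^jT^*_yB$ of double forms,
taking the wedge product in each factor. Let $[\,\cdot\,]$ be the coefficient of $\mathrm{vol}\otimes\mathrm{vol}$. Let $R$ be the curvature of
$\ha$, normalized so that $[R]$ is the Gau\ss\ curvature on a surface. Then $e(\ha)=[e^{R/2\pi}]\,dV_\ha$ is the Euler
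density. Write $S|_{F_y}=\sum s_iT_i$ with $T_i\in\mathrm{Sym}^2T_y^*B$, put
$c_k(S)=\sum c_k(s_{i_1},\dots,s_{i_k})T_{i_1}\cdots T_{i_k}$, and define
\begin{equation}\label{calA}
\calA(\g)=\frac12\sum_{\substack{1\le k\le b\\ k\equiv b\ (2)}}\frac{1}{\pi^{k/2}\,k!}\,\big[c_k(S)\,e^{R/2\pi}\big]\,dV_\ha .
\end{equation}

The second object is needed only when $b$ is even. Let $\Sigma F_y$ be the suspension $(0,\pi)\times F_y$ with the
metrics $dx^2+\sin^2\!x\,\ka_y$ and $g^E_0$. The determinant lines of its cohomology form a flat line bundle $\calL\to B$,
and the Ray--Singer metrics of the suspensions define a metric $|\cdot|$ on $\calL$.

\begin{thm}\label{main}
Let $M$ be a compact simple edge space, and assume \eqref{parity}. The Ray--Singer metric is well defined for
every tame $\g$. For any two tame metrics $\g$ and $\g'$,
\[
\log\frac{\RS{\g'}}{\RS{\g}}=\int_B\calA(\g')-\int_B\calA(\g)+
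\begin{cases}0,& b\text{ odd},\\[1mm]
\dfrac12\log\dfrac{\RS{(B,\ha';\,\calL,|\cdot|')}}{\RS{(B,\ha;\,\calL,|\cdot|)}},& b\text{ even}.\end{cases}
\]
\end{thm}

The last logarithm concerns the closed manifold $B$. By \cite[Theorem 0.1]{BZ} it equals
\begin{equation}\label{BZ}
\int_B\log\frac{|\cdot|'}{|\cdot|}\;e(\ha)-\int_Bd\log|\cdot|'\wedge\tilde e(\ha,\ha'),
\end{equation}
where $\tilde e$ is the transgression of the Euler form and $d\log|\cdot|'$ is computed on flat local sections.

\begin{thm}\label{sharp}
The Ray--Singer metric of a tame metric is unchanged by negligible perturbations, in particular by conormal
perturbations with $|h|_{g_0}=o(x)$. None of the three symbols $o$ in \eqref{negl} can be replaced by $O$, already
for $m=3$ and $b=1$. For every odd $b$ there is a space of dimension $b+2$ on which a smooth perturbation of $g_0$
of size $O(x)$ changes the Ray--Singer metric.
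\end{thm}

For a knot the formula takes an elementary form.

\begin{thm}\label{knot}
Let $B$ be a knot in a closed oriented $3$-manifold $\overline M$, let $M=\overline M\setminus B$ with polar coordinates around $B$,
and take trivial coefficients. Let $g$ be tame, with cone angle $\beta(y)\in(0,\infty)$, and let $\bar S(y)$ be the mean
of $[S]$ over $F_y$. Then
\[
\log\frac{\RS{g}}{\|\cdot\|^{\mathrm{Reid}}_{\overline M}}=\frac1{2\pi}\int_BI\Big(\frac{2\pi}{\beta}\Big)\,\bar S\,dV_\ha,\qquad
I(q)=\int_0^\infty\frac{\coth qv-q^{-1}\coth v}{\sinh v}\,dv .
\]
The number $I(q)$ has the sign of $q-1$.
\end{thm}

If $D$ is essentially self-adjoint on compactly supported forms, then $\Delta$ is the Friedrichs extension. In that
case Theorem \ref{main} contains the main theorem of \cite{MV} for smooth metrics. Essential self-adjointness is
assumed in the later paper \cite{MuV} on isolated cones, but not in \cite{MV}. Some such hypothesis is needed,
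because the Friedrichs heat operator does not commute with $d$ in general.

\begin{thm}\label{fried}
For every $\beta>2\pi$ there are a $3$-dimensional simple edge space and a smooth family of metrics $g_\mu$,
$0\le\mu\le1$, with the following properties. Near the edge every $g_\mu$ equals $dx^2+x^2dz^2+dy^2$, $z\in\R/\beta\mathbb Z$.
For $\mu>0$ the nullspace of the Friedrichs Laplacian and its $L^2$ metric do not depend on $\mu$. The torsion of the
Friedrichs Laplacian tends to infinity as $\mu\downarrow0$.
\end{thm}

We do not classify the links for which the Friedrichs torsion fails to be invariant, and we evaluate \eqref{ck}
in closed form only in the case needed for Theorem \ref{knot}.

Analytic torsion for isolated cones goes back to Dar \cite{Dar}. Its dependence on the metric and its relation to
intersection torsion were studied by M\"uller and Vertman \cite{MuV}, Ludwig \cite{Lu}, and Hartmann and Spreafico
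\cite{HS}. No term like $\calA$ occurs there. When $F$ is a point we are in the setting of \cite{BM}, whose formula
is the model for \eqref{calA}. For $m$ and $b$ odd, Cheeger--M\"uller theorems were proved by Albin, Rochon and Sher
\cite{ARS} for unimodular bundles which are acyclic on $F$, and by Hartmann and Vertman \cite{HV} for spherical links.
Both papers use even metrics. Theorem \ref{main} extends their formulas to all tame metrics, with the correction
$\int_B\calA$.

We do not construct a parametrix for the heat kernel. We use only that the heat operator of a Hilbert complex
depends smoothly on the inner product, so indicial roots never appear. The variation of the torsion is the
constant term of a heat supertrace, and at the edge this term lies $b$ orders below the leading one. To reach it
we adapt Gilkey's proof of the local Gau\ss--Bonnet theorem \cite{Gi}: a supertrace vanishes on a product with a
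line, so each direction along $B$ must be used twice. We apply this to a $b$-parameter family of rescaled metrics.
Each use gains a factor $x^{1/2}$, which explains the exponents in \eqref{negl}.

The paper is arranged as follows. \S\ref{sec:prelim} collects the facts about $\Delta$ that we need. The rescaling is
carried out in \S\ref{sec:resc}, and \S\ref{sec:asym} derives the asymptotics of the supertraces. Theorem \ref{main} is
proved in \S\ref{sec:anom} and the other three theorems in \S\ref{sec:ex}. The Appendix proves the smooth dependence
on the metric.

\section{Tame metrics and ideal boundary conditions}\label{sec:prelim}

\subsection{Metrics}
Call $\ha$, $(\ka_y)_{y\in B}$, $g_0^E$ and $S$ the \emph{boundary data} of a tame metric. Tame metrics form a convex set and
are mutually quasi-isometric. We call $\g$ \emph{smooth} if $g^E$ and the coefficients of $g$ in the coframe
$dx,\,x\,dz,\,dy$ are smooth up to $x=0$. Every tame metric has the same boundary data as a smooth one.

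The local model is $X=\R^b\times(0,\infty)\times F$, with $E$ pulled back from $F$. It carries a reference metric $\g_*$, where
$g_*=|dy|^2+dx^2+x^2\ka_*$ and both $\ka_*$ and $g^E_*$ are independent of $x$ and $y$. Put $w=1+x+|y|$. A \emph{rough
metric} on $M$ or $X$ is a measurable pair $\g$ which is uniformly equivalent to a fixed tame metric, respectively
to $\g_*$.

The closed operator $d$ is the same for all rough metrics and defines a Hilbert complex \cite{BL}. The inner
product of $\g$ is $\langle A\,\cdot,\cdot\rangle$, where $\langle\cdot,\cdot\rangle$ is the reference inner product and the endomorphism $A$ is a
pointwise analytic function of $\g$. If $\delta$ is the reference adjoint of $d$, then $d^*=\delta_A:=A^{-1}\delta A$. Bounded Lipschitz
functions preserve the domains of $d$ and $d^*$. To a variation $\dot\g$ of $\g$ we associate the endomorphism
\[
\alpha=\alpha(\g;\dot\g)=A^{-1}\dot A .
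\]
We write $N$ for the form degree, $\Str=\Tr(-1)^N$, and $s_j(\cdot)$ for singular values.

\subsection{Singular values and locality}
In this subsection $\Theta$ is a bounded endomorphism of the form bundle, either on $M$ or with support in a fixed
bounded subset of $X$.

\begin{lemma}\label{sv}
There is $p>0$ such that $s_j(\Theta(D+i)^{-n})\le C_n\|\Theta\|_\infty\,j^{-n/p}$ for all $n$ and all rough metrics. The constant
depends on the metric only through its quasi-isometry constant near the support of $\Theta$.
\end{lemma}

\begin{proof}
Give $\Sigma F$ a metric which is exactly conic near both tips. Then $D$ has discrete spectrum with polynomially bounded
counting function \cite{Ch2,Le}. By Fourier series the same holds on $Z=\mathbb T^b\times\Sigma F$. The nonzero eigenvalues
of $\Delta$ are the min--max values of $\|d\eta\|^2/\dist(\eta,\ker d)^2$, each taken twice, and the nullspace is the
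cohomology. Hence the bound holds uniformly for rough metrics on $Z$.

A bounded region of $X$ is quasi-isometric to an open subset of such a $Z$, and so is each member of a suitable
finite cover of $M$. Transplant the metric to $Z$, and put $G=(D+i)^{-1}$. For a Lipschitz cutoff $\chi_1$ supported in the
region, $\chi_1G$ maps $L^2$ boundedly into the domain of $D$ on $Z$. This gives the case $n=1$. If $\chi_2=1$ on the support
of $\chi_1$, then $\chi_1G^n=\chi_1G\,(\chi_2G^{n-1}+[D,\chi_2]G^{n})$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{loc}
Suppose that two such spaces, with their bundles and metrics, agree on the $r$-neighbourhood of the support of
$\Theta$, where $r$ is bounded below. Then there is $n$ such that for all $K$ and $0<t\le1$,
\[
|\Tr(\Theta e^{-t\Delta})-\Tr(\Theta e^{-t\Delta'})|\le C_K\|\Theta\|_\infty\,t^{-n}(t/r^2)^K .
\]
\end{lemma}

\begin{proof}
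We use the method of \cite{CGT}. For bounded Lipschitz $\varphi$, the operator $e^\varphi De^{-\varphi}-D$ has norm at most
$\|d\varphi\|_\infty$. So $\|e^{\varphi}e^{isD}e^{-\varphi}\|\le e^{|s|\|d\varphi\|_\infty}$, and $e^{isD}$ has finite propagation speed. Write
$e^{-t\lambda^2}=f_1(\lambda)+f_2(\lambda)$ by cutting off its Fourier transform smoothly at $|s|\sim cr$. Then $\Theta f_1(D)$ is the same on
both spaces, while $\sup(1+\lambda^2)^n|f_2|\le C_Kt^{-n}(t/r^2)^K$. Apply Lemma \ref{sv} with $2n>p$.
\end{proof}

In particular, if $\Theta$ has compact support in the regular part and the metric is smooth there, we may compare
with a closed manifold. So $\Tr(\Theta e^{-t\Delta})$ has the usual \emph{interior expansion} in the powers $t^{j-m/2}$, with local
coefficients. For a compactly supported function $a$ we claim that
\begin{equation}\label{noconst}
\Str(a\,\alpha\,e^{-t\Delta})\ \text{ and }\ \Str\big(a\,(N-\tfrac m2)\,e^{-t\Delta}\big)\ \text{ have no $t^0$ term.}
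\end{equation}
This is clear if $m$ is odd. If $m$ is even, then by \eqref{parity} the locally defined Hodge star commutes with $\Delta$ and
$(-1)^N$, and anticommutes with $\alpha$ and $N-\frac m2$. So all coefficients vanish in that case.

\section{Rescaling the heat kernel}\label{sec:resc}

\subsection{Tempered families}

\begin{defn}
A \emph{tempered family} consists of rough metrics $\g(\sigma)$ and endomorphisms $\Theta(\sigma)$ on $X$, pointwise smooth in a
parameter $\sigma$ ranging over a closed cube, with the following properties. The $\g(\sigma)$ are uniformly equivalent to
$\g_*$, and each $\sigma$-derivative of $\g$ is bounded by a polynomial in $w$. The $\Theta(\sigma)$ are supported in a fixed bounded
set, and each $\sigma$-derivative of $\Theta$ is bounded. We put $\Phi(\sigma,u)=\Str(\Theta(\sigma)e^{-u\Delta_{\g(\sigma)}})$ for $0<u\le1$.
\end{defn}

The next result is proved in the Appendix.

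\begin{prop}\label{temp}
The following hold for each $k$, with constants depending only on the bounds assumed.
\begin{itemize}
\item[a)] $\|\Phi(\cdot,u)\|_{C^k}\le Cu^{-n_k}$.
\item[b)] If two tempered families differ by at most $\epsilon$ on $\{w\le1/\epsilon\}$, then
$\|\Phi(\cdot,u)-\Phi'(\cdot,u)\|_{C^k}\le C\epsilon^{1/4}u^{-n_k}$.
\item[c)] Suppose that $\Theta$ is supported away from $x=0$, and that near its support $\g$ is bounded in $C^\infty$ jointly in
all variables. Then the interior expansion of $\Phi(\cdot,u)$ as $u\to0$ holds in $C^k$.
\end{itemize}
\end{prop}

This gives a meaning to derivatives such as those in \eqref{ck}. Let $H_1,\dots,H_n$ be perturbations of $\g_*$ of
polynomial growth. The family $\g_*+\sum\theta_lH_l$ becomes tempered when the perturbation is multiplied by
$\chi(|\theta|^2w^K/c)$, with $K$ large and $c$ small. We show in the Appendix that the Taylor coefficients of $\Phi$ at
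$\theta=0$ are the limits, as $L\to\infty$, of those obtained by restricting the perturbation to $\{w\le L\}$. Hence they do
not depend on how the family is cut off, they are multilinear in the $H_l$, and they obey the chain rule. By b) they
are continuous when the $H_l$ converge uniformly on bounded sets with a common polynomial bound.

\subsection{The parabolic rescaling}\label{sec:par}
Let $\g_\mu$, $0\le\mu\le1$, be an affine path of tame metrics \emph{with the same $\ha$}, and let $\alpha=\alpha(\g_\mu;\dot\g_\mu)$.
All estimates will be uniform in $\mu$, which we omit. For $a\in C_c^\infty([0,\infty))$ and small $\rho>0$ set
\begin{equation}\label{Ka}
K_a(\rho,u)=\Str\big(a(x/\rho)\,\alpha\,e^{-u\rho^2\Delta}\big).
\end{equation}
We shall mainly take $a=\chi$ and $a=\psi$, where $\psi(x)=-x\chi'(x)$.

Fix $y_0\in B$. Choose normal coordinates for $\ha$ at $y_0$, and trivialize $Y$ and the flat bundle $E$ over a ball
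about $y_0$. By compactness this can be done with estimates uniform in $y_0$. Take for $\g_*$ the model metric with the
link at $y_0$. We have $\ha=|dy|^2+Q+O(|y|^3)$, where the coefficients of $Q$ are quadratic in $y$. Put
\[
P_\rho(x,y,z)=(\rho x,\sqrt\rho\,y,z),\qquad \gamma_\rho=\rho^{-2}P_\rho^*\big(g-|dy|^2\big).
\]
The blocks of $\gamma_\rho$ are those of $g-|dy|^2$, composed with $P_\rho$ and multiplied by $1$, $\rho^{-1/2}$ and $\rho^{-1}$. So on
the set where $\rho x$ and $\rho|y|^2$ are small, \eqref{negl} and \eqref{tame} give
\begin{equation}\label{bounds}
C^{-1}\le(\gamma_\rho)_{VV}\le C,\qquad |(\gamma_\rho)_{VH}|\le C\sqrt x,\qquad |(\gamma_\rho)_{HH}|\le C(x+|y|^2),
\end{equation}
and all derivatives with respect to $x\del_x,\del_y,\del_z$ are $O(w^2)$. As $\rho\to0$ we have, uniformly on bounded sets,
\begin{equation}\label{limit}
\gamma_\rho\to\gamma_0=dx^2+x^2\ka_{y_0}+2xS(y_0,\cdot)+Q,\qquad P_\rho^*g^E\to g^E_*.
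\end{equation}
The variations $\dot\gamma_\rho$ and $P_\rho^*\dot g^E$ satisfy the same upper bounds and converge in the same way.

For $\sigma\in[-1,1]^b$ write $\sigma y=(\sigma_1y_1,\dots,\sigma_by_b)$ and $\Lambda_\sigma(x,y,z)=(x,\sigma y,z)$. Define
\[
g(\sigma)=\zeta\,\big(|dy|^2+\Lambda_\sigma^*\gamma_\rho\big)+(1-\zeta)\,g_*,\qquad
\zeta=\chi\Big(\frac{|\sigma|^2x+\rho x+|\sigma y|^2}{c}\Big).
\]
Put likewise $g^E(\sigma)=\zeta\Lambda_\sigma^*P_\rho^*g^E+(1-\zeta)g^E_*$ and
$\dot\g(\sigma)=\zeta\,(\Lambda_\sigma^*\dot\gamma_\rho,\Lambda_\sigma^*P_\rho^*\dot g^E)$. By \eqref{bounds}, the $VH$ and $HH$ blocks of $\Lambda_\sigma^*\gamma_\rho$ are
$O(\sqrt c)$ on the support of $\zeta$. So for small $c$ the $\g(\sigma)$ are uniformly equivalent to $\g_*$.

To localize along $B$, choose a radial $\omega\in C_c^\infty(\R^b)$, $\omega\geq0$, of integral one. The function
$n_\rho(y)=\rho^{-b}\int_B\omega(\dist(y,y')/\rho)\,dV_\ha(y')$ is smooth in $(\rho,y)$ up to $\rho=0$, and $n_0=1$. Set
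\[
\Theta(\sigma)=a(x)\,\omega(y)\,n_\rho(\sqrt\rho\,\sigma y)^{-1}\,\alpha(\g(\sigma);\dot\g(\sigma)).
\]
We obtain a tempered family, with bounds uniform in $y_0$ and $0\le\rho\le\rho_0$. Denote its supertrace by
$\Phi_{\rho,y_0}(\sigma,u)$. It has two properties.

First, at $\sigma_\rho=(\sqrt\rho,\dots,\sqrt\rho)$ the map $P_\rho\Lambda_\sigma$ is the dilation $(x,y)\mapsto(\rho x,\rho y)$. So $g(\sigma_\rho)$ is the
pullback of $\rho^{-2}g$ on a region $\{w\le c'\rho^{-1/2}\}$, and Lemma \ref{loc} gives
\begin{equation}\label{local}
K_a(\rho,u)=\rho^{-b}\int_B\Phi_{\rho,y_0}(\sigma_\rho,u)\,dV_\ha(y_0)+O\big((\rho u)^\infty\big).
\end{equation}

Second, $\Phi_{\rho,y_0}$ is even in each $\sigma_j$, by the reflection $y_j\mapsto-y_j$. It also vanishes when $\sigma_j=0$. Indeed,
$\g(\sigma)$ is then a product with the line $\R_{y_j}$, and $\dot\g(\sigma)$ does not involve $dy_j$. So $\Theta$ and the heat operator act
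in the same way on $\eta$ and on $dy_j\wedge\eta$, and these contributions cancel. By Taylor's formula,
\begin{equation}\label{divide}
\Phi_{\rho,y_0}=\sigma_1^2\cdots\sigma_b^2\,\widetilde\Phi_{\rho,y_0},\qquad
\|\widetilde\Phi_{\rho,y_0}\|_{C^k}\le C\|\Phi_{\rho,y_0}\|_{C^{k+2b}} .
\end{equation}
At $\sigma_\rho$ the prefactor is $\rho^b$, which cancels the factor $\rho^{-b}$ in \eqref{local}. Define
$G_a(y_0,u)=\widetilde\Phi_{0,y_0}(0,u)$.

\begin{prop}\label{conv}
As $\rho\to0$, $K_a(\rho,u)$ tends to $K_a(0,u):=\int_BG_a(y,u)\,dV_\ha$. For $0\le\rho\le\rho_0$,
\begin{equation}\label{Kpsi}
K_\psi(\rho,u)=\sum_{0\le2j<m}\tau_j(\rho)\,u^{j-m/2}+r(\rho,u),\qquad |r(\rho,u)|\le Cu^{1/2}.
\end{equation}
The $\tau_j$ are bounded, and $\tau_j$ and $r(\cdot,u)$ are continuous at $\rho=0$.
\end{prop}

\begin{proof}
By \eqref{limit} and Proposition \ref{temp}\,b), $\Phi_{\rho,y_0}\to\Phi_{0,y_0}$ in $C^\infty$. With \eqref{local} and \eqref{divide} this
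gives the limit. For $a=\psi$, Proposition \ref{temp}\,c) applies uniformly in $\rho$. By uniqueness of asymptotic expansions,
each coefficient and each remainder is even in $\sigma_j$ and vanishes at $\sigma_j=0$. So \eqref{divide} applies to each
of them, and $K_\psi$ has a complete expansion in $u$, uniformly in $\rho$. Its coefficients converge as $\rho\to0$, because
the expansion is uniform and $K_\psi$ converges for every $u$. There is no $u^0$ term, by \eqref{noconst}.
\end{proof}

\subsection{Evaluation of the limit}
Take $\rho=0$ and $\sigma=(\sqrt\theta,\dots,\sqrt\theta)$. We see that $G_a(y_0,u)$ is the coefficient of $\theta^b$ in
$\Str(a\,\omega\,\alpha\,e^{-u\Delta})$, formed with
\begin{equation}\label{model}
g=g_*+2\theta xS+\theta^2Q,\qquad \dot g=x^2\dot\ka+2\theta x\dot S,\qquad \dot g^E=\dot g^E_0 .
\end{equation}
Here all boundary data are frozen at $y_0$. We first remove one warped factor.

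\begin{lemma}\label{warp}
Let $Z$ be a model space with a rough metric, $\Theta$ a bounded degree preserving endomorphism on $Z$ with bounded
support, and $\varphi$ a bounded Lipschitz function on $Z$. Give $Z\times\R$ the metric $g_Z+e^{2\theta\varphi}dy^2$. Then, per unit
length in $y$,
\[
\del_\theta\big|_0\Str_{Z\times\R}(\Theta e^{-u\Delta})=(\pi u)^{-1/2}\,\del_\theta\big|_0\Str_Z\big(\Theta e^{-u\Delta[\theta\varphi]}\big).
\]
\end{lemma}

\begin{proof}
Write forms as $\eta_0+dy\wedge\eta_1$. The inner product carries the weight $e^{\theta\varphi}$ on $\eta_0$ and $e^{-\theta\varphi}$ on $\eta_1$.
After Fourier transformation in $y$ we have $d(\eta_0,\eta_1)=(d\eta_0,\,i\xi\eta_0-d\eta_1)$, and hence
\[
\Delta_\xi=\begin{pmatrix}\Delta[\theta\varphi]&0\\0&\Delta[-\theta\varphi]\end{pmatrix}+\xi^2e^{-2\theta\varphi}
+2i\theta\xi\begin{pmatrix}0&e^{-2\theta\varphi}d\varphi\,\wedge\\-\iota_{\nabla\varphi}&0\end{pmatrix}.
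\]
The last two terms are bounded operators, so Duhamel's formula applies to them. In the first derivative at
$\theta=0$, the off-diagonal term does not contribute to the trace. The derivative of $\xi^2e^{-2\theta\varphi}$ contributes equally to
both blocks, and so cancels in the supertrace. What remains is $2e^{-u\xi^2}\del_\theta|_0\Str_Z(\Theta e^{-u\Delta[\theta\varphi]})$. Now
integrate against $d\xi/2\pi$. We may differentiate under this integral because $\Delta_\xi\ge c\xi^2$ by quasi-isometry.
\end{proof}

On the cone $C_{y_0}$ put
\[
W_k^{a,u}(s_1,\dots,s_k)=\del_{\theta_2}\cdots\del_{\theta_k}\big|_0
\Str\big(a(x)\,xs_1\,e^{-u\Delta[x(\theta_2s_2+\dots+\theta_ks_k)]}\big).
\]
We extend this multilinearly to tensor arguments, as we did for $c_k$.

\begin{prop}\label{eval}
\textup{i)} Suppose that $S=\dot S=0$, and let $\alpha_C$ be the endomorphism on $C_{y_0}$ associated with $(x^2\dot\ka,\dot g_0^E)$. Then
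\[
G_a(y_0,u)=[e^{R/2\pi}]\,\Str_{C_{y_0}}(a\,\alpha_C\,e^{-u\Delta}).
\]
\textup{ii)} Suppose that $\dot\ka_{y_0}=0$ and $\dot g_0^E=0$. Then
\[
G_a(y_0,u)=\sum_{k=1}^b\frac{(\pi u)^{-k/2}}{(k-1)!}\,\big[W_k^{a,u}(\dot S,S,\dots,S)\,e^{R/2\pi}\big].
\]
\end{prop}

\begin{proof}
i) The metric \eqref{model} is the product of the cone with $|dy|^2+\theta^2Q$. The latter is $\theta^{-2}$ times the pullback of
$|dy|^2+Q$ under $y\mapsto\theta y$. By Patodi's theorem \cite{Pa}, the pointwise heat supertrace of a smooth metric tends to
its Euler density as $t\to0$. So the supertrace density of $|dy|^2+\theta^2Q$ at time $u$ is $\theta^b([e^{R/2\pi}]+o(1))$, uniformly
on bounded sets.

ii) For a covector $v$ write $v^2=v\otimes v$. The tensors $S$ and $\dot S$ are finite sums of terms $s(z)v^2$. Also
$Q=\sum\pm(p\cdot y)^2q^2$ for suitable covectors $p$ and $q$, and then $R=-\sum\pm p^2q^2$ as a double form. For $k+2j=b$ consider
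\[
g=g_*+\sum_{l=2}^k2\theta_lxs_lv_l^2+\sum_{l=1}^j\theta'_l(p_l\cdot y)^2q_l^2,\qquad \dot g=2xs_1v_1^2 .
\]
Let $\Pi$ be the derivative of $\Str(a\,\omega\,\alpha\,e^{-u\Delta})$ at $0$, taken once in each $\theta_l$ and each $\theta'_l$. By multilinearity,
$G_a$ is the sum of the numbers $\pm\Pi/((k-1)!\,j!)$ over $k$ and over all choices of terms from $\dot S$, $S$ and $Q$.

As a function of the $b$ covectors $v_l,p_l,q_l$, the number $\Pi$ is an $O(b)$-invariant polynomial, quadratic in each of
them. It vanishes when they lie in a hyperplane, because a line then splits off. So $\Pi=\det\cdot\,\Pi_1$, where $\det$ is the
determinant of the covectors and $\Pi_1$ is multilinear. Reflections change the sign of $\Pi_1$, so $\Pi_1$ also vanishes when
the covectors lie in a hyperplane. Therefore
\[
\Pi=\Pi_0\,{\det}^2=\Pi_0\,[v_1^2\cdots v_k^2\,p_1^2q_1^2\cdots p_j^2q_j^2],
\]
where $\Pi_0$ is the value on an orthonormal basis.

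For an orthonormal basis the metric is the product of $j$ surfaces, the line dual to $v_1$, and a multiply warped
product over the cone. Each surface has Gau\ss\ curvature $-\theta_l'$ at the origin, and contributes $-1/2\pi$ by the argument
in i). The endomorphism $\alpha$ is $xs_1$ on forms not containing $v_1$ and $-xs_1$ on the others. So the line contributes
$2(4\pi u)^{-1/2}$, and leaves the function $xs_1$ on the remaining factor. In that factor we may replace $1+2\theta_lxs_l$ by
$e^{2\theta_lxs_l}$, since only first derivatives in $\theta_l$ occur. Apply Lemma \ref{warp} $k-1$ times with $\varphi=xs_l\chi(x/L)$, and
let $L\to\infty$. This gives
\[
\Pi_0=(-2\pi)^{-j}(\pi u)^{-k/2}\,W_k^{a,u}(s_1,\dots,s_k),
\]
and summation gives the formula.
\end{proof}

\section{Asymptotics of the heat supertraces}\label{sec:asym}

We first justify the finite part in \eqref{ck}. We have
\begin{equation}\label{dyadic}
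\chi(x/L)=\chi(x)+\int_1^L\psi(x/l)\,\frac{dl}{l},
\end{equation}
and $W_k^{\psi(\cdot/l),1}=l^kW_k^{\psi,l^{-2}}$ by scaling. By Proposition \ref{temp}\,c) this has an expansion in the powers
$l^{k+f+1-2j}$, with smooth dependence on the link. Let $k\equiv b \bmod 2$. If $m$ is odd, these exponents are odd. If $m$ is even,
the Hodge star exchanges $\Delta[\varphi]$ with $\Delta[-\varphi]$ and multiplies supertraces by $(-1)^{f+1}$. The coefficients then vanish,
because $f+k$ is odd. In both cases there is no $l^0$ term. So $W_k^{\chi(\cdot/L),1}$ is a polynomial in $L$ plus $o(1)$, and its
constant term does not depend on $\chi$. For even $b$ the same argument, with \eqref{noconst}, defines
\[
c_0(\alpha_C)=\FP_{L\to\infty}\Str_{C_y}\big(\chi(x/L)\,\alpha_C\,e^{-\Delta}\big),
\]
which also depends smoothly on the link.

We now sum over all scales between $\sqrt t$ and $\rho_0$, in the manner of Br\"uning and Seeley \cite{BS}.

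\begin{thm}\label{asym}
\textup{i)} Along an affine path of tame metrics with the same $\ha$, uniformly in $\mu$ and with bounded coefficients,
\begin{equation}\label{expansion}
\Str(\alpha e^{-t\Delta})=\sum_{0\le2j<m}C_j(\mu)\,t^{j-m/2}+\calC(\mu)+o(1)\qquad(t\to0).
\end{equation}
The constant term is $\calC(\mu)=\FP_{L\to\infty}\int_BG_{\chi(\cdot/L)}(y,1)\,dV_\ha$.

\textup{ii)} For a smooth tame metric, $\Str((N-\frac m2)e^{-t\Delta})$ is the sum of a constant, a remainder $O(t^{1/4})$, and a finite
linear combination of the functions $t^{-i/2}$ and $t^{-i/2}\log t$ with $i\ge1$.
\end{thm}

\begin{proof}
i) By \eqref{dyadic},
\begin{equation}\label{three}
\Str(\alpha e^{-t\Delta})=K_\chi(\sqrt t,1)+\int_{\sqrt t}^{\rho_0}K_\psi\Big(\rho,\frac t{\rho^2}\Big)\frac{d\rho}\rho
+\Str\big((1-\chi(x/\rho_0))\,\alpha e^{-t\Delta}\big).
\end{equation}
The first term tends to $K_\chi(0,1)$. The third has an interior expansion with no constant term. Insert \eqref{Kpsi} into
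the second. The term with $\tau_j$ gives
\[
t^{j-m/2}\int_0^{\rho_0}\tau_j(\rho)\rho^{m-2j-1}d\rho-\frac{\tau_j(0)}{m-2j}+o(1).
\]
In the term with $r$ substitute $\rho=l\sqrt t$. By dominated convergence it tends to $\int_1^\infty r(0,l^{-2})\,dl/l$. So
\eqref{expansion} holds with
\[
\calC=K_\chi(0,1)+\FP_{L\to\infty}\int_1^LK_\psi(0,l^{-2})\,\frac{dl}l .
\]
By definition $K_\psi(l\rho,l^{-2})=K_{\psi(\cdot/l)}(\rho,1)$. Let $\rho\to0$ and use \eqref{dyadic} to obtain the stated formula.

ii) Define $K_a$ by \eqref{Ka}, with $N-\frac m2$ in place of $\alpha$. Pull back $(\rho^{-2}g,g^E)$ by the dilation
$(x,y)\mapsto(\rho x,\rho y)$ centred at $y_0$, and glue it to $\g_*$ with the cutoff $\chi(\rho w/c)$. Take
$\Theta=a(x)\omega(y)n_\rho(\rho y)^{-1}(N-\frac m2)$. Since $\g$ is smooth, this is a tempered family with parameter $\rho\in[0,\rho_0]$.
As in \eqref{local}, $\rho^bK_a$ is the integral over $y_0$ of its supertrace, up to $O((\rho u)^\infty)$.

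By Proposition \ref{temp}, $K_\chi(\sqrt t,1)$ therefore has an expansion in integer powers of $\sqrt t$. Using also \eqref{noconst},
we find that \eqref{Kpsi} holds with $\rho^b\tau_j(\rho)$ smooth up to $\rho=0$, and with the bound on $r$ replaced by
\[
r(\rho,u)=\sum_{i=0}^b\rho^{-i}r_i(u)+O(\rho u^{1/2}),\qquad r_i(u)=O(u^{1/2}).
\]
Insert this into \eqref{three}. The term with $\tau_j$ has an expansion in integer powers of $\sqrt t$, together with a multiple
of $t^{j-m/2}\log t$, where $2j<m$. The term with $r_i$ equals $t^{-i/2}\int_1^\infty l^{-i-1}r_i(l^{-2})\,dl+O(\sqrt t)$. The remainder
contributes $O(\sqrt t\,|\log t|)$.
\end{proof}

\section{The anomaly formula}\label{sec:anom}

\subsection{The variation of the torsion}
Since $\Str(e^{-t\Delta})$ does not depend on $t$, Theorem \ref{asym}\,ii) shows that $\zeta_{\AT}$ is holomorphic at $0$ for smooth
tame metrics. The next lemma is the variation formula of \cite{RS,Ch1}, in a form that needs only $\alpha\in L^\infty$.

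\begin{lemma}\label{var}
Let $\g_\mu$ be an affine path of rough metrics on $M$ along which an expansion \eqref{expansion} holds uniformly. If the
torsion is defined for $\g_0$, then it is defined for $\g_1$, and
\[
\log\frac{\RS{\g_1}}{\RS{\g_0}}=\frac12\int_0^1\calC(\mu)\,d\mu .
\]
\end{lemma}

\begin{proof}
The resolvent of $d^*d$ is analytic in $\mu$; see the Appendix. Its nonzero spectrum is discrete, and stays away from $0$ by
min--max. By Rellich's theorem \cite[Ch.~VII]{Ka}, its nonzero eigenvalues $\lambda$ and normalized eigenforms $\eta$ can be
chosen analytic in $\mu$. Put $\hat\eta=\lambda^{-1/2}d\eta$. Differentiating $\langle A\,d\eta,d\eta'\rangle=\lambda\langle A\eta,\eta'\rangle$ and setting $\eta'=\eta$ gives
\[
\dot\lambda=\lambda\big(\langle\alpha\hat\eta,\hat\eta\rangle_{\g}-\langle\alpha\eta,\eta\rangle_{\g}\big).
\]
The forms $\eta$ and $\hat\eta$ make up an orthonormal basis of $(\ker\Delta)^\perp$, and $\zeta_{\AT}(s)=-\frac12\sum(-1)^{\deg\eta}\lambda^{-s}$. Let $P$ be
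the harmonic projection. For large $\operatorname{Re}s$ we may differentiate termwise, which gives
\[
\zeta_{\AT,\g_1}(s)-\zeta_{\AT,\g_0}(s)=-\frac{s}{2\Gamma(s)}\int_0^1\!\!\int_0^\infty t^{s-1}\Str\big(\alpha(e^{-t\Delta}-P)\big)\,dt\,d\mu .
\]
By \eqref{expansion} the right side continues meromorphically to $\operatorname{Re}s>0$. As $s\downarrow0$ it equals
$-\frac s2\int_0^1(\calC-\Str\alpha P)\,d\mu+o(s)$. Finally, harmonic representatives vary by exact forms, so
$\del_\mu\log\|\cdot\|_{L^2}=\frac12\Str\alpha P$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We change the boundary data one at a time.

\smallskip\noindent\emph{Negligible changes.} Let $\g_0$ and $\g_1$ have the same boundary data. Then the variation in
\eqref{model} is zero, so $G_a=0$ and $\calC=0$. Taking $\g_0$ smooth, we conclude from Lemma \ref{var} that the Ray--Singer
metric is defined for every tame metric and depends only on its boundary data.

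\smallskip\noindent\emph{The second fundamental form.} Take a path with $S_\mu=\mu S$ and the other data fixed. Theorem
\ref{asym}\,i) and Proposition \ref{eval}\,ii) give
\[
\calC(\mu)=\sum_k\frac{\mu^{k-1}}{\pi^{k/2}(k-1)!}\int_B\big[c_k(S)\,e^{R/2\pi}\big]\,dV_\ha .
\]
So $\log\RS{}$ increases by $\int_B\calA(\g_1)$ along this path. It remains to prove the theorem when $S=S'=0$.

\smallskip\noindent\emph{The link.} Let $S=S'=0$ and $\ha=\ha'$. If $b$ is odd, then $[e^{R/2\pi}]=0$, and $\calC=0$ by Proposition
\ref{eval}\,i). Let $b$ be even. Then $\calC(\mu)=\int_Bc_0(\alpha_C)\,e(\ha)$. The suspension $\Sigma F_y$ is a simple edge space whose edge
consists of two points, and it satisfies \eqref{parity}. So the same results applied to $\Sigma F_y$ give
\begin{equation}\label{susp}
\log\frac{|\cdot|'_y}{|\cdot|_y}=\int_0^1c_0(\alpha_C)\,d\mu .
\end{equation}
Hence $\log\RS{}$ changes by $\frac12\int_B\log(|\cdot|'/|\cdot|)\,e(\ha)$. By \eqref{BZ} this is the assertion.

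Here the flat structure on $\calL$ comes from the local trivializations of $Y$ and $E$. It is well defined because an isotopy
of $F$ has an $L^2$-bounded homotopy operator on $\Sigma F$ which preserves compact supports. The metric $|\cdot|$ is smooth, as
one sees by applying \eqref{susp} to the segment between two nearby fibres in a trivialization.

\smallskip\noindent\emph{The metric on the edge.} Both sides of the formula are additive along chains of metrics. By a
partition of unity we may therefore assume that $\ha'-\ha$ has compact support in a small coordinate ball $V$. By the
previous steps we may choose the rest of $\g$ freely, subject to $S=0$. Choose it so that, over $V$ and for $x<3x_0$,
\[
g=\ha+dx^2+\sin^2\!x\,\ka_*,
\]
with $\ka_*$ and $g^E$ independent of $x$ and $y$. Put $g_\mu=g+\mu\chi(x/x_0)(\ha'-\ha)$. If $b$ is even, the metric on $\calL$ is
flat over $V$ and does not change, so \eqref{BZ} vanishes. We must show that \eqref{expansion} holds with $\calC=0$.

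Let $\chi_1=\chi(4x/x_0)$. By \eqref{noconst} we need only consider $\Str(\chi_1\alpha e^{-t\Delta})$. Embed $V$ in a torus $\mathbb T^b$ and
extend the metrics. By Lemma \ref{loc} this supertrace equals
\[
\Str_{\mathbb T^b}(\alpha e^{-t\Delta})\cdot\Str_{\Sigma F}(\chi_1e^{-t\Delta})+O(t^\infty),
\]
where the first factor has trivial coefficients. If $b$ is even, that factor vanishes by Hodge duality. If $b$ is odd, it has
an expansion in the powers $t^{j-b/2}$. By the symmetry $x\mapsto\pi-x$, twice the second factor is the Euler characteristic
of the complex minus a supertrace localized in the regular part. If $f+1$ is even, it therefore has an expansion in the
integer powers $t^{j-(f+1)/2}$. If $f+1$ is odd, then $m$ is even and $g^E$ is parallel. The interior coefficients then vanish
by Hodge duality, so the second factor is constant up to $O(t^\infty)$. In all cases the product has an expansion in odd
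powers of $\sqrt t$. Such powers play no role in the proof of Lemma \ref{var}, which applies with $\calC=0$. \qed

\section{Edges of codimension two}\label{sec:ex}

In this section the coefficients are trivial and $F$ is a circle. A submanifold of codimension two has zero capacity. So
$d_{\max}=d_{\min}$ is the usual operator $d$ on the closed manifold $\overline M$, with a rough metric.

\subsection{Proof of Theorem \ref{knot}}
Consider the flat cone of angle $\beta$, and put $q=2\pi/\beta$. We separate variables as in \cite{Ch2}. For $n\in\mathbb Z$ let $\nu=|n|q$.
In degrees $0$ and $2$ the $n$-th mode has Bessel order $\nu$. Applying $d$ and $*d$ to the eigenfunctions shows that in
degree $1$ it has the orders $\nu-1$ and $\nu+1$. With $r=x^2/2$, a mode of order $\nu$ contributes $\frac12e^{-r}I_\nu(r)\,dr$ to the
heat trace at time $1$. Since $I_{\nu-1}+I_{\nu+1}=2I_\nu'$, the supertrace density, integrated over $F$, is
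\[
-\Psi'(r)\,dr,\qquad\text{where}\quad\Psi(r)=\sum_{n\in\mathbb Z}e^{-r}I_{|n|q}(r).
\]
The scalar heat kernel on the diagonal is $\Psi/2\beta$. By Lemma \ref{loc}, $\Psi-1/q$ decays rapidly, and it vanishes
identically if $q=1$. So $c_1(1)=2^{-1/2}\int_0^\infty(\Psi-1/q)\,r^{-1/2}dr$. We use the classical formula
\cite[6.622 and 8.715]{GR}
\[
\int_0^\infty e^{-r\cosh\epsilon}I_\nu(r)\frac{dr}{\sqrt r}
=\sqrt{\frac2\pi}\int_\epsilon^\infty\frac{e^{-\nu v}\,dv}{\sqrt{2\cosh v-2\cosh\epsilon}} .
\]
Sum over $n$, using $\sum e^{-|n|qv}=\coth(qv/2)$. Subtract $q^{-1}$ times the same identity for $q=1$, and let $\epsilon\to0$. The
result is $c_1(1)=\pi^{-1/2}I(q)$.

By rotational symmetry, $c_1(s)$ is $c_1(1)$ times the mean of $s$. So $\calA=(2\pi)^{-1}I(q)\bar S\,dV_\ha$. Now apply Theorem
\ref{main} to $g$ and to a smooth metric on $\overline M$ which is a flat product near $B$, and use the Cheeger--M\"uller theorem
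for the latter. The sign of $I(q)$ is as stated because $v\coth v$ is increasing. \qed

\subsection{Proof of Theorem \ref{sharp}}
The first assertion is contained in Theorem \ref{main}. By Theorem \ref{knot}, adding $2x\,dy^2$ to a product metric of
angle $\beta<2\pi$ changes the Ray--Singer metric. So the condition on $h_{HH}$ is sharp. For odd $b\geq3$, take the product
of this example with the sphere $S^{b-1}$. Then only $k=1$ contributes to \eqref{calA}, and $\int\calA$ is multiplied by the
Euler characteristic $2$. Keeping $S=dy^2$ and changing the angle from $2\pi$ to $\beta$ shows that the condition on $h_{VV}$ is
sharp.

For the mixed block, let $B=\{0\}\times S^1$ in the flat torus $\mathbb T^2\times S^1$, and put
\[
H=x^{3/2}(dz\otimes dy+dy\otimes dz),\qquad g_\mu=g_{\mathrm{flat}}+\mu\chi(x/x_0)H,
\]
with $x_0$ small. The bounds \eqref{bounds} still hold, and $\gamma_\rho\to dx^2+x^2dz^2+\mu H$. Nothing else about the metric was
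used in \S\ref{sec:par} and Theorem \ref{asym}\,i). So Lemma \ref{var} applies, with
\[
G_a(y,1)=\mu\,\del_\epsilon\big|_0\Str\big(a\,\omega\,\alpha(g_\epsilon;H)\,e^{-\Delta_{g_\epsilon}}\big),\qquad g_\epsilon=g_*+\epsilon H\ \text{ on }\R^3 .
\]
The tensor $H$ is trace free and divergence free, and its Euclidean components are homogeneous of degree $\frac12$ on $\R^2$.
Let $\Delta_0$ denote the Euclidean Laplacian on components. In $g_\epsilon$ we first replace $H$ by the smooth tensor
$H'=e^{-\tau\Delta_0}H$, which tends to $H$ uniformly as $\tau\to0$.

Let $k_0$ and $k_1$ be the heat kernels of $g_\epsilon$ on the diagonal in degrees $0$ and $1$. In these degrees $\alpha$ equals
$\frac12\tr H$ and $\frac12\tr H-H$. By Hodge duality the pointwise supertrace is
\[
2\,\big\langle H-\tfrac12(\tr H)g_\epsilon,\ k_1-k_0\,\mathrm{Id}\big\rangle ,
\]
and $k_1-k_0\,\mathrm{Id}$ vanishes at $\epsilon=0$. Work in an orthonormal frame, to first order in $\epsilon$. The Laplacian on $1$-forms
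then differs from the scalar one by $\mathrm{Ric}=\frac\epsilon2\Delta_0H'$ and by terms with skew-symmetric coefficients. The latter pair
to zero with $H$. Apply Duhamel's formula, multiply the two Gaussians, and let $\tau\to0$. We obtain
\[
G_a(y,1)=-\frac{\mu}{(4\pi)^{3/2}}\int_0^1\big\langle aH,\ \Delta_0e^{-s(1-s)\Delta_0}H\big\rangle_{L^2(\R^2)}\,ds .
\]
The passage to the limit is justified by the bound $|\Delta_0e^{-t\Delta_0}H|\le Ct^{-3/4}$.

Take $a=\chi(x/L)$, and write $\Delta_0e^{-t\Delta_0}H=\Delta_0H-\int_0^t\Delta_0^2e^{-\tau\Delta_0}H\,d\tau$. The pairing $\langle aH,\Delta_0H\rangle$ is a multiple of
$L$, so its finite part is zero. The function $|H|\,|\Delta_0^2e^{-\tau\Delta_0}H|$ is $O(x^{-3})$ at infinity, and by scaling its integral is
$C\tau^{-1/2}$. So in the other term we may let $L\to\infty$ and integrate by parts:
\[
\calC(\mu)=\frac{\mu\,\mathrm{length}(B)}{(4\pi)^{3/2}}\int_0^1\!\!\int_0^{s(1-s)}\big\|\Delta_0e^{-\tau\Delta_0/2}H\big\|^2_{L^2(\R^2)}\,d\tau\,ds .
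\]
This is positive for $\mu>0$, so the Ray--Singer metric changes. \qed

\subsection{Proof of Theorem \ref{fried}}
Let $(\Sigma,g_\Sigma)$ be a $2$-sphere with one conic point of angle $\beta$, flat near that point, and put $\nu=2\pi/\beta<1$. Choose
functions $v$ and $v'$, smooth away from the tip, which near the tip equal $x^\nu\cos\nu z$ and $\pm x^\nu\sin\nu z$. With the right
sign, $\vartheta=dv-*dv'$ vanishes near the tip. On $M=\Sigma\times S^1$ put
\[
g_\mu=g_\Sigma+(dy+\mu\vartheta)^2,\qquad \eta_\mu=dy+\mu\,dv=(dy+\mu\vartheta)+\mu*dv' .
\]
The form $\eta_\mu$ is closed and square integrable. It is also coclosed, since $dy+\mu\vartheta$ is dual to the unit Killing field $\del_y$
and $*dv'$ is coclosed on $\Sigma$. As $b_1(S^2\times S^1)=1$, it spans the nullspace of $\Delta$ in degree $1$.

Let $D_{\min}$ be the closure of $D$ on compactly supported forms, so that $\Delta^{\Fr}=D_{\min}^*D_{\min}$. Then
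$\ker\Delta^{\Fr}=\ker\Delta\cap\Dom D_{\min}$. The curvature of $g_\mu$ is bounded, so Bochner's formula gives $\nabla\eta\in L^2$ for all
$\eta\in\Dom D_{\min}$. But $|\nabla dv|\sim x^{\nu-2}$ is not square integrable. Hence for $\mu>0$ the operator $\Delta^{\Fr}$ has no nullspace in
degree $1$, nor, by duality, in degree $2$.

A logarithmic cutoff shows that $1$, $dy$ and the volume form lie in $\Dom D_{\min}$. So for $\mu>0$ the nullspace is spanned by
$1$ and the volume form, which do not depend on $\mu$. Moreover $\|D\,dy\|=O(\mu)$. The lowest eigenvalue $\lambda_1(\mu)$ of
$\Delta^{\Fr}$ in degree $1$ is therefore positive and $O(\mu^2)$.

By Hodge duality the Friedrichs torsion satisfies $2\log T=\zeta_1'(0)-3\zeta_0'(0)$. These zeta functions are regular at $0$
\cite[Proposition 4.3]{MV}. Split the Mellin integrals which define them at $t=1$. Lemma \ref{loc} also holds for $\Delta^{\Fr}$:
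use the self-adjoint operator $\left(\begin{smallmatrix}0&D_{\min}^*\\D_{\min}&0\end{smallmatrix}\right)$ for the propagation speed, and the form
inequality $\Delta^{\Fr}\ge\Delta$ for the eigenvalue bound. So the heat traces of $g_\mu$ and $g_0$ differ by a function with an interior
expansion which is uniform in $\mu$. The contributions from $t\le1$ are therefore bounded. In degree $0$ the contribution
from $t\ge1$ is bounded too, by the uniform spectral gap. In degree $1$ it is at least $\int_1^\infty e^{-t\lambda_1(\mu)}dt/t$, which tends to
infinity as $\mu\downarrow0$. \qed

\section*{Appendix: Smooth dependence on the metric}

We prove Proposition \ref{temp}. The domain of $\Delta$ varies with the metric, so we work with quadratic forms on the fixed
domains of $d$ and $\delta$.

\subsection*{Operator norm}
Let $\Gamma$ be the contour $|\operatorname{Im}\lambda|=\operatorname{Re}\lambda+1$. For $\lambda\in u^{-1}\Gamma$ give $\mathcal D=\Dom d$ the norm
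$(\|d\eta\|^2+|\lambda|\|\eta\|^2)^{1/2}$. The form $\langle A\,d\eta,d\eta'\rangle-\lambda\langle A\eta,\eta'\rangle$ defines an operator $q_A(\lambda):\mathcal D\to\mathcal D^*$, which
is a bounded linear function of $A\in L^\infty$. By the Lax--Milgram lemma it has a uniformly bounded inverse when
$c\le A\le c^{-1}$. So
\[
(\delta_Ad-\lambda)^{-1}=q_A(\lambda)^{-1}A
\]
is analytic in $A$, and each of its derivatives is $O(|\lambda|^{-1})$ as an operator on $L^2$. By contour integration $e^{-u\delta_Ad}$ is
smooth in $A$, with bounds independent of $u$. The operator $A(d\delta_A)A^{-1}=AdA^{-1}\delta$ is of the same type, with $(\delta,A^{-1})$ in
place of $(d,A)$. Since
\[
e^{-u\Delta}=e^{-u\delta_Ad}+e^{-ud\delta_A}-1,
\]
the heat operator is a smooth function of $A\in L^\infty$ in operator norm, uniformly in $u$.

\subsection*{Trace norm}
Let $\g_L(\sigma)$ equal $\g(\sigma)$ on $\{w\le L\}$ and $\g_*$ elsewhere. Let $U(\sigma)=\Theta(\sigma)e^{-u\Delta}$ for this metric, and
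$\Phi_L=\Str U$. By the first step, the $C^{k+1}$ norm of $U$ is at most $CL^{N_k}$ in operator norm. Lemma \ref{sv} gives
$s_j(U)\le Cu^{-n_k}j^{-2k-2}$.

Let $\del^\gamma$ be a $\sigma$-derivative of order at most $k$. Approximate $\del^\gamma U$ by a difference quotient with step comparable
to $j^{-2}$. The error has norm $O(L^{N_k}j^{-2})$, and the $j$-th singular value of the quotient is $O(u^{-n_k}j^{-2})$. Thus
\[
s_j(\del^\gamma U)\le CL^{N_k}u^{-n_k}j^{-2}.
\]
An operator with $s_j\le Kj^{-2}$ and norm at most $\epsilon$ has trace norm $O(\sqrt{K\epsilon})$. So $U$ is $C^k$ in trace norm, and
$\|\Phi_L\|_{C^k}\le CL^{N_k}u^{-n_k}$. The same observation shows that two families which differ by at most $\epsilon$ on $\{w\le L\}$
satisfy $|\Phi_L-\Phi_L'|\le C\epsilon^{1/2}u^{-n_0}$, with $C$ independent of $L$.

\subsection*{Removing the truncation}
Lemma \ref{loc} gives $|\Phi-\Phi_L|\le C_KL^{-K}u^{-n}$ for every $K$. We use the interpolation inequality
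\[
\|\cdot\|_{C^k}\le C\,\|\cdot\|_{C^0}^{1/2}\,\|\cdot\|_{C^{2k}}^{1/2}
\]
three times, enlarging $n_k$ as needed.

First, it gives $\|\Phi_{2L}-\Phi_L\|_{C^k}\le CL^{-1}u^{-n_k}$. So $\Phi_L\to\Phi$ in every $C^k$. This proves a) and the assertion about
Taylor coefficients made after Proposition \ref{temp}.

Second, taking $L=1/\epsilon$ gives $|\Phi-\Phi'|\le C\epsilon^{1/2}u^{-n_0}$ in the situation of b). Interpolation with a) proves b).

Third, in the situation of c), the coefficients of the interior expansion are bounded in $C^\infty$. The remainder after $J$
terms is $O(u^{J-m/2})$ in $C^0$. By a) it is $O(u^{-n})$ in $C^{2k}$, with $n$ independent of $J$. So it is $O(u^{(J-m/2-n)/2})$ in
$C^k$. Since $J$ is arbitrary, c) follows. \qed

\begin{thebibliography}{99}

\bibitem{ARS} P. Albin, F. Rochon and D. Sher, \emph{A Cheeger--M\"uller theorem for manifolds with wedge singularities},
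Anal. PDE {\bf 15} (2022), 567--642.
\bibitem{BZ} J.-M. Bismut and W. Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, Ast\'erisque {\bf 205} (1992).
\bibitem{BL} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. {\bf 108} (1992), 88--132.
\bibitem{BM} J. Br\"uning and X. Ma, \emph{An anomaly formula for Ray--Singer metrics on manifolds with boundary},
Geom. Funct. Anal. {\bf 16} (2006), 767--837.
\bibitem{BS} J. Br\"uning and R. Seeley, \emph{The expansion of the resolvent near a singular stratum of conical type},
J. Funct. Anal. {\bf 95} (1991), 255--290.
\bibitem{Ch1} J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. {\bf 109} (1979), 259--322.
\bibitem{Ch2} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Diff. Geom. {\bf 18} (1983), 575--657.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the
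Laplace operator, and the geometry of complete Riemannian manifolds}, J. Diff. Geom. {\bf 17} (1982), 15--53.
\bibitem{Dar} A. Dar, \emph{Intersection R-torsion and analytic torsion for pseudomanifolds}, Math. Z. {\bf 194} (1987), 193--216.
\bibitem{Gi} P. Gilkey, \emph{Curvature and the eigenvalues of the Laplacian for elliptic complexes},
Adv. Math. {\bf 10} (1973), 344--382.
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.
\bibitem{HS} L. Hartmann and M. Spreafico, \emph{Intersection torsion and analytic torsion of spaces with conical
singularities}, arXiv:2001.07801.
\bibitem{HV} L. Hartmann and B. Vertman, \emph{Cheeger--M\"uller theorem for a wedge singularity along an embedded
submanifold}, arXiv:2304.09650.
\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
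\bibitem{Le} M. Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic methods},
Teubner-Texte zur Mathematik {\bf 136}, 1997.
\bibitem{Lu} U. Ludwig, \emph{An extension of a theorem by Cheeger and M\"uller to spaces with isolated conical
singularities}, Duke Math. J. {\bf 169} (2020), 2501--2570.
\bibitem{MV} R. Mazzeo and B. Vertman, \emph{Analytic torsion on manifolds with edges}, Adv. Math. {\bf 231} (2012),
1000--1040; arXiv:1103.0448.
\bibitem{Mu} W. M\"uller, \emph{Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. {\bf 28} (1978), 233--305.
\bibitem{MuV} W. M\"uller and B. Vertman, \emph{The metric anomaly of analytic torsion on manifolds with conical
singularities}, arXiv:1004.2067.
\bibitem{Pa} V. K. Patodi, \emph{Curvature and the eigenforms of the Laplace operator}, J. Diff. Geom. {\bf 5} (1971), 233--249.
\bibitem{RS} D. B. Ray and I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds},
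Adv. Math. {\bf 7} (1971), 145--210.

\end{thebibliography}

\end{document}
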